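\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Comment on the Collisionless Limit of the Forces on a
Quantized Vortex in a Fermi Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In his Comment \cite{Volovik} on the Letter of Thouless, Ao and Niu
\cite{TAN}, Volovik argued that the friction on a vortex in a Fermi
superfluid is set entirely by the core fermions, and that their spectral
flow dies out as a Lorentzian in $\omega_0\tau$. Here $\omega_0$ is their
level spacing and $\tau$ their lifetime. I show that in a neutral
superfluid at any $0<T<T_c$ the collisionless limit is approached much more
slowly, as $\tau^{-1/4}$. The leading term comes from fermions trapped far
outside the core, and its coefficient is universal.

The force in question is $D{\bf u}+D'\hat{\bf z}\times{\bf u}$, where
${\bf u}={\bf v}_n-{\bf v}_V$ is the velocity of the heat bath relative to
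the vortex. It has been measured in $^3$He-B \cite{He3} and in the unitary
Fermi gas \cite{Grani}. With $Z=D+iD'$ and $\hbar=k_B=1$, the two formulas
of Ref.~\cite{Volovik} read
\begin{align}
Z&\approx Z_\infty+\frac{\kappa C_0\tanh(\Delta/2T)}{\omega_0\tau-i},
\label{old}\\
Z_\infty&=i\kappa\left\{C_0\left[1-\tanh(\Delta/2T)\right]-\rho_n\right\},
\nonumber
\end{align}
where $\kappa=\pi/m$ and $C_0=mp_F^3/3\pi^2$. The term $Z_\infty$ is due to
the delocalized fermions \cite{KK,KVP}. For $\omega_0\tau\gg1$,
Eq.~(\ref{old}) gives $D\propto\tau^{-1}$ and
$D'-D'_\infty\propto\tau^{-2}$, and experiments are still analyzed on this
basis \cite{Grani}.

The most complete theory is the kinetic one \cite{KL,Stone,Kopnin,KV}, which
holds for $\Delta/E_F\to0$. A bound state has an energy $E_n$, a transverse
momentum of size $q=p_F\sin\theta$ and direction $\varphi$, and an angular
momentum $l$. It precesses as
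$\dot\varphi=\partial E_n/\partial l\equiv-\omega$. Write its occupation in
the frame of the vortex as
$f-f'q\,{\rm Re}[(1+G)(u_x+iu_y)e^{-i\varphi}]$, with $f(E_n)$ the Fermi
function. If $\hat I/\tau$ is the linearized collision operator, the
stationary kinetic equation and the sum of $-\dot{\bf q}$ over the occupied
states give
\begin{gather}
(\hat I/\tau+i\omega)G=-i\omega,\quad
Z-Z_\infty=i\langle\omega(1+G)\rangle,\label{kin}\\
\langle\cdots\rangle=\int\frac{dp_z}{4\pi}\,q^2\sum_n\int dl\,(-f')(\cdots).
\nonumber
\end{gather}
The relaxation-time form $\hat I=1$ yields
$Z-Z_\infty=\langle\omega/(\omega\tau-i)\rangle$. Equation~(\ref{old})
follows on keeping the chiral branch $n=0$ with a constant
$\omega=\omega_0$. In Ref.~\cite{Kopnin} the other branches are assigned
$\omega\sim\omega_0$, and they are dropped from $D'$ on the ground that they
are even in $l$. Neither property holds when the superflow decays as $1/r$.

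My result is the following. Consider a singly quantized $s$-wave vortex with
gap $\Delta\,\delta(r/\xi)$, where $\xi=v_F/\Delta$. Let $\delta$ be any
real $C^1$ function with $\delta(0)=0$ and
\begin{equation}
\delta=1-\frac{c}{r^2}+O(r^{-4}),\quad
\delta'=\frac{2c}{r^3}+O(r^{-5})
\label{tail}
\end{equation}
at infinity, for some real $c$. This is the form given by the gradient
expansion of the gap equation. Then, as
$\lambda=\Delta^2\tau/E_F\sim\omega_0\tau$ tends to infinity at fixed
$T/\Delta$, Eq.~(\ref{kin}) gives
\begin{equation}
Z-Z_\infty=\frac{\kappa C_0\,\Delta}{4T\cosh^2(\Delta/2T)}\,
\frac{{\cal A}+o(1)}{\lambda^{1/4}} .
\label{main}
\end{equation}
The constant does not depend on the core:
\begin{gather}
{\cal A}=\frac{3\sqrt\pi\,\Gamma(9/4)}{4\,\Gamma(11/4)}
\left(A_+e^{3\pi i/8}+A_-e^{-3\pi i/8}\right),\label{A}\\
A_\pm=\int_{\pm w>0}\frac{{\sf E}}{\eta}\,|w|^{3/4}d\eta,\quad
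w(\eta)=\eta\Bigl(2-\frac{\sf K}{\sf E}\Bigr).\label{w}
\end{gather}
Here $0<\eta<1$, and ${\sf K}$ and ${\sf E}$ are the complete elliptic
integrals of modulus $\sqrt{1-\eta}$. The function $w$ changes sign at
$\eta\approx0.174$. Quadrature by hand from tables gives $A_+\approx0.94$
and $A_-\approx0.285$, so that
\[
{\cal A}\approx0.44+0.57\,i .
\]
Thus $D$ and $D'-D'_\infty$ vanish with the same power of $\tau$, and their
ratio tends to the pure number $(D'-D'_\infty)/D\approx1.3$. I prove
Eq.~(\ref{main}) first for $\hat I=1$, and then for a class of collision
operators, with $\tau$ the bulk lifetime at the gap edge.

The physical reason is simple. On a trajectory with impact parameter
$b\gg\xi$, the Doppler shift digs a well of depth $v_F/2b$ and width $b$
below the gap edge. The well holds about $(b/\xi)^{1/2}$ deep levels, which
precess at a rate of order $1/2mb^2$. However long $\tau$ is, the states
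beyond $b_\tau=(\tau/2m)^{1/2}\sim\xi\lambda^{1/2}$ are therefore in the
hydrodynamic regime. The number of states inside that radius grows as
$b_\tau^{3/2}$. Each contributes about $1/\tau$, which gives $\tau^{-1/4}$.
The same Doppler potential is familiar from the scattering of unbound rotons
and quasiparticles \cite{Sonin,BSS}, where elliptic integrals also appear
\cite{Sonin}. I have not found the contribution of its bound states
evaluated before.

To derive Eq.~(\ref{main}), measure energies in $\Delta$ and lengths in
$\xi\sin\theta$. Put $a=1/\sin\theta\ge1$ and $\delta_a(r)=\delta(r/a)$.
With $x$ the coordinate along the trajectory and $r^2=x^2+b^2$, the
$E_n(b)$ are the eigenvalues in $(-1,1)$ of the Andreev operator
\cite{Stone}
\begin{equation}
H_b=-i\sigma_3\partial_x+\delta_a(r)\,(b\sigma_1+x\sigma_2)/r .
\end{equation}
They are simple. In terms of their slopes $s_n=\partial E_n/\partial b$, one
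has $\omega\tau=s_n/t$ with $t=2\sin^2\theta/\lambda$. For $\hat I=1$,
\begin{gather}
Z-Z_\infty=\tfrac34\kappa C_0\int_0^\pi F\sin^3\theta\,d\theta,
\label{ZF}\\
F=\int db\sum_nW(E_n)\frac{t\,s_n}{s_n-it},
\label{F}
\end{gather}
where $W(E)=(\Delta/4T)\cosh^{-2}(E\Delta/2T)$. The symmetry of the
spectrum is $\sigma_1H_b\sigma_1=-H_{-b}$. It reverses $b$ and $E$ together
and preserves $s_n$, so the paired states add. It suffices to take
$E=1-\epsilon\ge0$ and double the result. Each term in Eq.~(\ref{F}) is at
most $W\min(|s_n|,t)$ in modulus. Below, $\lesssim$ and $O$ hide constants
that depend only on $\delta$ and $T/\Delta$, and $t\le1$.

For $b\ne0$, a gauge rotation turns $H_b$ into
$-i\sigma_3\partial_x+\delta_a\sigma_1-V$, with $V=b/2r^2$. In the
eigenbasis of $\sigma_1$ an eigenfunction is $(\alpha,i\beta)$, with
$\alpha$ and $\beta$ real, $\int(\alpha^2+\beta^2)dx=1$, and
\begin{gather}
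\alpha'=-P\beta,\qquad\beta'=Q\alpha,\label{ode}\\
P=2-\epsilon+X,\qquad Q=Y-\epsilon .\nonumber
\end{gather}
Here $X=V-1+\delta_a$ and $Y=V+1-\delta_a$, and primes denote $\partial_x$.
For $r\ge a$, Eq.~(\ref{tail}) gives
\begin{gather}
Y=\gamma/r^2+O(a^4/r^4),\qquad\gamma=b/2+ca^2,\label{Y}\\
X=O\bigl((|b|+a^2)/r^2\bigr),\nonumber
\end{gather}
and both estimates may be differentiated once. Equation~(\ref{ode}) implies
\begin{align}
(\alpha\beta)'&=Q\alpha^2-P\beta^2,\label{I1}\\
(Q\alpha^2+P\beta^2)'&=Y'\alpha^2+X'\beta^2 .\label{I2}
\end{align}

Levels are counted by oscillation theory \cite{Osc}. For the solution that
decays at $-\infty$, the vector $(\alpha,\beta)$ rotates at the rate
$(Q\alpha^2+P\beta^2)/(\alpha^2+\beta^2)$. Up to a bounded error, the number
$N$ of levels in $[0,E]$ is its total rotation at energy $E$ minus that at
energy $0$, divided by $\pi$. Where $P>0$, the rotation is counted by the
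zeros of $\alpha$, which obeys $(\alpha'/P)'+Q\alpha=0$. Sturm's comparison
theorem applies to this equation. For $0<P\le3$, an interval of length
$\ell$ with $Q\le Q_0$ contains at most $1+\ell\sqrt{3Q_0}/\pi$ zeros. An
interval with $Q\le0$ contains at most one.

(i) Consider first the distant states, $|b|\ge b_0=La^2$. The constant $L$
is chosen large, so that $|Y/V-1|\le1/3$ and $X$ is small. By
Eq.~(\ref{I1}), $\int Q\alpha^2=\int P\beta^2>0$. There are therefore no
levels with $E\ge0$ for $b\le-b_0$. For $b\ge b_0$, the reduced binding
energy $\eta=2b\epsilon$ is below $4/3$, and $1\le P\le3$.

Since $Q\le b/r^2-\epsilon$, one has $Q\le0$ for $r\ge b\sqrt{2/\eta}$. Cut
the remaining range at $|x|=b,2b,4b,\dots$. Each piece contains
$O(\sqrt b)$ zeros, and at $E=0$ one has $Q<0$ everywhere. Hence
\begin{equation}
N\lesssim\sqrt b\,\ln(4/\eta).
\label{count}
\end{equation}

To bound the slopes, multiply Eq.~(\ref{I2}) by $x$, integrate, and use
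$\int P\beta^2=\int Q\alpha^2$:
\begin{equation}
\int(2Y+xY')\alpha^2=2\epsilon\int\alpha^2-\int xX'\beta^2 .
\label{virial}
\end{equation}
By Eq.~(\ref{Y}),
$2Y+xY'=2\gamma b^2/r^4+O(a^4/r^4)\ge b^3/2r^4$ and
$|xX'|\lesssim b/r^2$. Put $J=\int\alpha^2/r^4$. Multiplying Eq.~(\ref{I1})
by $r^{-2}$ and integrating gives
\[
\int\frac{P\beta^2}{r^2}\le bJ+\int\frac{2|\alpha\beta|}{r^3}
\le(b+2)J+\frac12\int\frac{\beta^2}{r^2},
\]
so $\int\beta^2/r^2\lesssim bJ$. Equation~(\ref{virial}) now reads
$b^3J/2\le\eta/b+O(b^2J)$, and $J\le4\eta/b^4$ for large $L$. The
Hellmann--Feynman formula is
\begin{equation}
s_n=\int\left[(\alpha^2-\beta^2)\,\partial_b\delta_a
-(\alpha^2+\beta^2)\,\partial_bV\right]dx ,
\label{HF}
\end{equation}
and both derivatives in it are $O(r^{-2})$. The Schwarz inequality gives
$\int\alpha^2/r^2\le\sqrt J$, so $|s_n|\lesssim\sqrt{\eta_n}/b^2$. Summing
over dyadic ranges of $\eta_n$ with Eq.~(\ref{count}),
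\begin{equation}
\sum_{\eta_n<\eta}|s_n|^p\lesssim b^{1/2-2p}\,\eta^{p/2}\ln(4/\eta)
\label{sums}
\end{equation}
for $p=\frac12,1,2$ and $\eta\le4/3$, uniformly in $a$.

(ii) Next I find the distribution of the slopes as $b\to\infty$ at fixed
$a$. Put $y=x/b$ and $U=1/(1+y^2)$. Then $P\to2$ and $2bQ\to U-\eta$,
uniformly and together with their first derivatives in $y$. Sturm comparison
on short intervals of $y$ gives, for fixed $\eta>0$,
\begin{equation}
\frac{N}{\sqrt b}\to\frac1\pi\int(U-\eta)_+^{1/2}dy .
\label{weyl}
\end{equation}

Take any sequence of levels with $b\to\infty$ and $\eta_n\to\eta>0$. Regard
$\mu=\alpha^2dx$ and $\nu=2bP\beta^2dx$ as measures in $y$. Since
$\int P\beta^2=\int Q\alpha^2\le1/b$, the mass of $\nu$ is bounded and that
of $\mu$ tends to one. For any bounded $g(y)$ with bounded derivative,
Eq.~(\ref{I1}) gives
\[
\int 2bQ\,g\,d\mu-\int g\,d\nu=-2\int g_y\,\alpha\beta\,dx\to0 .
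\]
Choose $g\ge0$ supported where $U<\eta/2$ and equal to one at large $|y|$.
This shows that no mass escapes to infinity. Any weak limit therefore
satisfies $\nu=(U-\eta)\mu\ge0$, so that $\eta\le1$ and $\mu$ is a
probability measure on $\{U\ge\eta\}$.

In the same limit Eq.~(\ref{I2}) becomes $2\,\partial_y\nu=U_y\,\mu$. For
$\eta<1$, this gives $\nu\propto(U-\eta)_+^{1/2}dy$. The derivative of this
$\nu$ has no atoms and $U_y\ne0$ at the turning points, so $\mu$ has no
atoms there. Hence $\mu\propto(U-\eta)^{-1/2}dy$ on $\{U>\eta\}$. For
$\eta=1$, $\mu$ is concentrated at $y=0$. The limit is unique in both cases.

By Eq.~(\ref{HF}), $w_n=2b^2s_n$ tends to $\int(2U^2-U)\,d\mu$. The
substitution $U=1-(1-\eta)\sin^2\phi$ gives
\[
\int_{U>\eta}\frac{U^j\,dy}{\sqrt{U-\eta}}
=\frac{2{\sf E}}{\eta},\ \ 2{\sf K},\ \ 2{\sf E}
\quad\text{for}\quad j=0,1,2 .
\]
Thus $w_n\to w(\eta)$ of Eq.~(\ref{w}). Since the sequence was arbitrary,
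the convergence is uniform for $\eta_n$ bounded away from zero. The case
$j=0$ also shows that the level density implied by Eq.~(\ref{weyl}) is
$\sqrt b\,{\sf E}/\pi\eta$. Equation~(\ref{sums}) with $p=1$ controls the
levels with small $\eta_n$. For every continuous $\Psi$ with
$|\Psi(w)|\le{\rm const}\,|w|$, it follows that
\begin{equation}
\frac1{\sqrt b}\sum_n\Psi(w_n)\to
\frac1\pi\int_0^1\Psi\bigl(w(\eta)\bigr)\frac{\sf E}{\eta}\,d\eta .
\label{dist}
\end{equation}

(iii) It remains to bound the near states, $|b|<b_0$. They include the core,
and they can also have infinitely many levels. I claim that
\begin{equation}
\int_{-b_0}^{b_0}\!db\sum_n\min(|s_n|,t)\lesssim
\min\Bigl(a,\ a^6t\ln\frac2t\Bigr).
\label{near}
\end{equation}

A commutator with $H_b$ has zero mean in an eigenstate. So $s_n$ is the mean
of $B=\partial_bH_b+i[H_b,\chi\sigma_3]$, where I choose
$\chi=x/2(a^2+r^2)$. With the matrices $\hat n=(b\sigma_1+x\sigma_2)/r$ and
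$\hat m=(b\sigma_2-x\sigma_1)/r$,
\[
B=\hat n\,\partial_b\delta_a+\hat m\,\delta_a\,(2\chi-x/r^2)+\chi' .
\]
Since $|\delta_a|\lesssim\min(1,r/a)$, one has
$|B|\lesssim a^2(a+r)^{-3}+(a+r)^{-2}$. Thus $|s_n|\lesssim1$,
$\int|B|dx\lesssim1$, and $\int_{-b_0}^{b_0}db\int|B|dx\lesssim a$. Every
$\psi$ in the span of the bound states $\psi_n$ of $H_b$ obeys
$|\psi(x)|^2\le\|\psi\|\,\|\psi'\|\lesssim\|\psi\|^2$. Therefore
$\sum_n|\psi_n(x)|^2\lesssim1$. This proves the first bound in
Eq.~(\ref{near}), even with $\min(|s_n|,t)$ replaced by $|s_n|$.

For the second bound put $x_1=L_1a^3$, with $L_1$ a large constant. By
Eq.~(\ref{Y}), for $x\ge x_1$ one has $\frac12\le P\le3$,
$|Y|\le\frac12$, $|X'|\lesssim a^2/x^3$, and
\[
|x^2Y-\gamma|\le\tfrac1{30},\qquad|x^3Y'+2\gamma|\le\tfrac1{30}.
\]
The rotation on $|x|\le x_1$ is $O(a^3)$, because $\int|V|dx=\pi/2$. Outside
this range, each dyadic interval contains $O(a)$ zeros, and $Q<0$ beyond a
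distance $O(a/\sqrt\epsilon)$. Hence
\begin{equation}
N\lesssim a^3+a\ln(1/\epsilon).
\label{count2}
\end{equation}

If $\gamma\le1/20$, then $Q\le1/12x^2$ for $x\ge x_1$. Comparison with the
solution $\sqrt x$ of $\alpha''+\alpha/4x^2=0$ allows at most one zero
there. In this case there are only $O(a^3)$ levels, and their sum is
$O(a^3t)$.

If $\gamma>1/20$, then $0<Y\le2\gamma/x^2$ and $Y'\le-\gamma/x^3$ for
$x\ge x_1$. Each $\alpha$ is even or odd. So, apart from the lowest $O(a^3)$
levels, $\alpha$ has a zero beyond $x_1$. It then has a later extremum,
where $\beta=0$. Where $Q\le0$, Eq.~(\ref{I1}) shows that $\alpha\beta$
decreases to zero and is therefore positive. Hence $\beta$ has a last zero
$x_2>x_1$, and $Q>0$ on $[x_1,x_2]$.

On this interval I use the Sonin--P\'olya amplitude \cite{Szego}
\[
S=\alpha^2+(P/Q)\beta^2,\qquad S'=(X'Q-PY')\beta^2/Q^2 .
\]
The bounds above give $S'\ge0$ and $P\ge Q$. Thus
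$\alpha^2+\beta^2\le\alpha(x_2)^2$ on $[x_1,x_2]$.

Beyond $x_2$, $\alpha$ has no zero, and $\zeta=\beta/\alpha$ is positive.
It obeys $\zeta'=Q+P\zeta^2\ge\zeta^2/2-\epsilon$, and would blow up if it
exceeded $\sqrt{2\epsilon}$. So $|\alpha|$ decreases, at a logarithmic rate
$P\zeta\le3\sqrt{2\epsilon}$. Normalization then requires
$\alpha(x_2)^2\le6\sqrt{2\epsilon}$, and
$\alpha^2+\beta^2\lesssim\sqrt\epsilon$ for all $|x|\ge x_1$.

The equation $(\alpha^2+\beta^2)'=-4\delta_a\alpha\beta$ carries this bound
inward at the cost of a factor $e^{Ma^3}$, with $M$ a constant. Thus
$|s_n|\lesssim e^{Ma^3}\sqrt{\epsilon_n}$. Use this bound for
$\sqrt{\epsilon_n}<te^{-Ma^3}$, summing dyadically with
Eq.~(\ref{count2}). Bound each remaining term by $t$. The result is
$\sum_n\min(|s_n|,t)\lesssim a^4t\ln(2/t)$, and integration over $b$
completes the proof of Eq.~(\ref{near}).

(iv) Now insert these results into Eq.~(\ref{ZF}). In Eq.~(\ref{near}), use
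the first bound for $\sin\theta<\lambda^{-1/3}$ and the second elsewhere.
The near states then contribute $O(\lambda^{-1}\ln^2\lambda)$ to
$Z/\kappa C_0$. For the distant states put $b=k/\sqrt{2t}\ge b_0$. Their
contribution to $F$ is
\[
(2t)^{1/4}\int dk\,\sqrt k\;\frac1{\sqrt b}\sum_n
\frac{W(E_n)\,w_n}{w_n-ik^2}.
\]
By Eq.~(\ref{sums}) with $p=\frac12$ and $p=1$, the integrand is
$O(\min(k^{-1/2},k^{-3/2}))$, uniformly in $t$ and $a$. At fixed $k$ and
$a$, $W(E_n)\to W(1)$ as $t\to0$, and Eq.~(\ref{dist}) applies. Since
\[
\int_0^\infty\frac{w\sqrt k\,dk}{w-ik^2}
=\frac{\pi}{\sqrt2}\,|w|^{3/4}e^{(3\pi i/8)\,{\rm sgn}\,w},
\]
dominated convergence gives for the distant part of $F$
\[
\lambda^{1/4}F\to W(1)\sqrt{\sin\theta}\,
\left(A_+e^{3\pi i/8}+A_-e^{-3\pi i/8}\right).
\]
The same bound justifies the integration over $\theta$. With
$\int_0^\pi\sin^{7/2}\theta\,d\theta=\sqrt\pi\,\Gamma(9/4)/\Gamma(11/4)$,
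this proves Eqs.~(\ref{main}) and (\ref{A}) for $\hat I=1$.

Any one branch has $|s_n|\lesssim b^{-2}$ at large $b$, and contributes only
$O(\lambda^{-1/2})$. The whole leading term, in $D'$ as well as in $D$, thus
comes from the branches with $n\ne0$.

(v) The relaxation-time form is not needed. Let $\hat I$ be independent of
$\tau$, bounded, and self-adjoint for the norm
$\|G\|^2=\langle|G|^2\rangle$, with $\hat I\ge I_0>0$. Let $\Pi_R$ project
on the states whose impact parameter exceeds $R\xi$ in modulus, and assume
\begin{equation}
\|(\hat I-1)\Pi_R\|\to0\quad\text{as}\quad R\to\infty .
\label{coll}
\end{equation}
This allows arbitrary kinetics in the core. Equation~(\ref{main}) still
holds, with the same ${\cal A}$.

To see this, note that $\langle|\omega|\rangle$ and
$\langle\omega^2\rangle$ are finite by (i) and (iii). Let $Z_0$, $D_0$ and
$G_0=-i\omega\tau/(1+i\omega\tau)$ refer to $\hat I=1$. Subtracting the two
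kinetic equations gives
\begin{gather*}
\|G-G_0\|\le I_0^{-1}\|(\hat I-1)G_0\|,\\
Z-Z_0=\tau^{-1}\langle G_0\,(\hat I-1)G\rangle .
\end{gather*}
The first relation bounds $\|G\|$ by a constant times $\|G_0\|$. Now
$\|G_0\|^2/\tau=D_0$, which is of order $\lambda^{-1/4}$. The quantity
$\|(1-\Pi_R)G_0\|^2/\tau$ is the part of $D_0$ from impact parameters below
$R\xi$. By Eqs.~(\ref{sums}) and (\ref{near}), it is
$O(\sqrt{R/\lambda}+\lambda^{-1}\ln^2\lambda)$ in units of $\kappa C_0$. The
Schwarz inequality then gives, for every $R$,
\[
\limsup_{\lambda\to\infty}\lambda^{1/4}|Z-Z_0|
\le{\rm const}\,\|(\hat I-1)\Pi_R\| .
\]
By Eq.~(\ref{coll}) the left side vanishes, which completes the proof.

Condition (\ref{coll}) says that a distant state is scattered out at the
bulk gap-edge rate $1/\tau$, and is rarely scattered into another bound
state. This is expected for collisions between quasiparticles. They change
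the energy by about $T$, whereas the distant bound states fill a window of
only $\Delta/R$. I have not derived the condition from a microscopic
collision integral, and it should not be expected for elastic scattering by
impurities.

The distant states also control the inertia of the vortex. For oscillations
at frequency $\Omega$, the rate $1/\tau$ is replaced by $z=1/\tau-i\Omega$,
and the mass of the bound fermions is ${\rm Re}\,\partial Z/\partial z$ at
$\Omega=0$ \cite{KV}. For $\hat I=1$, steps (i)--(iv) hold in any sector
$|\arg z|\le{\rm const}<\pi/2$, where $|s_n-it|$ is comparable to
$|s_n|+|t|$. Hence $Z-Z_\infty\propto z^{1/4}$ asymptotically. By
analyticity this law may be differentiated, and the mass is asymptotic to
$\tau D/4\propto\tau^{3/4}$. At $T>0$ it does not saturate at the core
value $\sim\kappa C_0/\omega_0$.

As in Ref.~\cite{Volovik}, the limit $\Delta/E_F\to0$ is taken first and the
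vortex is isolated. The latter requires that $b_\tau$ be smaller than the
distance between vortices. The former ensures that the distant states are
well defined, since their period of motion in the well,
$\lambda^{3/4}/\Delta$, is far below $\tau$. One should also expect
Eq.~(\ref{main}) to be accurate only for $\lambda^{1/2}\gg\Delta/T$, when
the well at $b_\tau$ is shallower than $T$.

For $T\lesssim\Delta$, the ratio of the new friction to that of
Eq.~(\ref{old}) is of order $(\Delta/T)e^{-\Delta/T}\lambda^{3/4}$. In a
dilute Fermi gas with scattering length $a_s$, the collision rate at fixed
$T/T_c$ scales as $(p_Fa_s)^2T^2/E_F$, while $\Delta/E_F$ is exponentially
small. Weak coupling therefore realizes the limit studied here. Subject to
the conditions in (v), it gives $D/\kappa C_0\propto|p_Fa_s|^{1/2}$ in place
of $(p_Fa_s)^2$, and the vortex Hall angle no longer measures
$\omega_0\tau$.

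For $^3$He-B I have only an estimate, because the proof includes neither
triplet pairing nor Fermi-liquid corrections, and because
$\tau\propto e^{\Delta/T}$ is tied to the temperature \cite{KVP}. Up to
powers of $T$, the new term then scales as $e^{-5\Delta/4T}$. As $T\to0$ it
is a slowly fading correction to $D\sim e^{-\Delta/T}$. In $D'$ it exceeds
the Lorentzian tail $e^{-2\Delta/T}$ of Eq.~(\ref{old}), but it stays below
the Iordanskii term. The negative sign of $D'$ at low temperature, explained
in Ref.~\cite{Volovik}, is then preserved.

\end{document}
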